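\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{A short proof of the toric Pólya theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldi, Sinn, Telek and Weigert extended Pólya's positivity certificate to sparse polynomials and proved a converse. Their proof rests on the Archimedean Representation Theorem and on the orbit decomposition of toric varieties. We give a short proof from first principles, which does not assume Pólya's theorem either. The certificate comes from Pascal's recurrence and the lexicographically smallest limit point of a bounded family of vectors.
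\end{abstract}

\maketitle

\section{Introduction}

A polynomial with positive coefficients is visibly positive on the positive orthant. In 1928, Pólya \cite{Polya} showed that every form which is positive on $\RR^n_{\geq 0}\setminus\{0\}$ acquires positive coefficients after multiplication by a large power of $t_1+\dots+t_n$. His proof starts from a closed formula for the coefficients of the product, which also leads to bounds on the exponent \cite{PowersReznick}. Multipliers that are powers of an arbitrary Laurent polynomial with nonnegative coefficients were studied by Handelman \cite{Handelman85,Handelman86}. He found a recursive criterion for such a certificate to exist; see also \cite[Theorem 2.2]{ScheidererTan}.

For a sparse polynomial, it is natural to replace the orthant by the nonnegative part of the toric variety of a finite set of exponents $A$. Polynomials that are positive there are called \emph{strictly $A$-copositive} (Definition~\ref{Def:Strict}). The purpose of this paper is to give a simple proof of the following main result of Baldi, Sinn, Telek and Weigert \cite[Theorem 3.6]{BSTW}.

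\begin{theoremintro}[{see Theorem~\ref{Thm:Full}}]
\label{Thm:Intro}
Consider a nonempty finite set $A\subseteq\ZZ^n$, and a real Laurent polynomial $f$ with exponents in the $k$-fold sumset $k\cdot A$. Strict $A$-copositivity of $f$ is equivalent to the following pair of conditions: $\Newt(f)=\conv(k\cdot A)$, and for some $N\in\NN$ no coefficient of $(\sum_{a\in A}t^a)^Nf$ is negative.
\end{theoremintro}

The idea is as follows. Put $p=\sum_{a\in A}t^a$ and $m=|A|$. To each monomial $t^b$ of $p^N$ we attach a vector in $\RR^{1+m}$. It lists the coefficients of $t^b$ in $p^{N-k}f$ and in the $m$ polynomials $p^{N-1}t^a$, each divided by the coefficient of $t^b$ in $p^N$. By Pascal's recurrence, this vector is an average of such vectors for $N-1$. The lexicographically smallest limit point, however, is not an average of other limit points. This forces it to consist of a value of $f$, followed by a nonnegative point of the toric variety at which that value is taken.

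\medskip

\paragraph{\textbf{Earlier proofs. }}
In \cite{BSTW}, the certificate is deduced from the Representation Theorem \cite{Krivine}. One checks that a suitable preprime is Archimedean, applies that theorem, clears denominators, and perturbs $f$ to make the coefficients strictly positive. The converse uses initial forms and the decomposition of the toric variety into torus orbits.

The main difficulty thus lies in the Representation Theorem, and either of its two shortest proofs known to us can be specialized to the toric case. The first uses pure states; see \cite{Handelman85} and \cite[Sections 2 and 4]{BSS}. It needs a separation theorem and the Krein--Milman theorem in infinite dimension, followed by a proof that pure states are multiplicative. The second is due to Schweighofer; see \cite{Schweighofer02} and \cite[Section 2]{Schweighofer04}. Here one chooses finitely many equations of the variety, adds a large multiple of the sum of their squares to gain positivity on a whole simplex, and homogenizes. One then still needs Pólya's theorem, with its multinomial computation and uniform estimate.

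The proof below needs none of these tools. It obtains the certificate from two one-line identities and the Bolzano--Weierstrass theorem, and strictly positive coefficients come out directly. For $A=\{e_1,\dots,e_n\}$ it proves Pólya's theorem without evaluating a single coefficient. For the converse, one binomial relation replaces the orbit decomposition. Like the proof in \cite{BSTW}, and unlike Schweighofer's constructive method, our proof does not produce a value of $N$.

Two ideas are borrowed. Passing an extremal limit backwards through an averaging recurrence is the device of Erdős, Feller and Pollard in their proof of the renewal theorem \cite{EFP}. That extremality forces multiplicativity is the principle behind the pure state method, which is the closest relative of our argument, and behind the description of extremal harmonic functions on abelian groups \cite{ChoquetDeny,DSW}. Our contribution is the observation that a single lexicographic minimum in $\RR^{1+m}$ suffices. We are not aware of an earlier proof along these lines.

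\medskip

\paragraph{\textbf{Organization. }}
Section~\ref{Sec:Background} fixes the definitions, and Section~\ref{Sec:Proof} contains the entire proof. Section~\ref{Sec:Complements}, on which the proof does not depend, completes the running example and checks that strict $A$-copositivity describes the interior of the sparse copositive cone. The separate results of \cite{BSTW} on Cox coordinates and Feynman integrals are not treated here.

\medskip

\paragraph{\textbf{Notation. }}
We let $\NN=\{0,1,2,\dots\}$. The coefficient of $t^b=t_1^{b_1}\cdots t_n^{b_n}$ in a Laurent polynomial $g$ is $[t^b]g$. The support of $g$ is the set of $b$ with $[t^b]g\neq0$, and $\Newt(g)$ is its convex hull. The set $d\cdot A$ consists of all sums of $d$ elements of $A$, with repetitions allowed, and $0\cdot A=\{0\}$.

\section{Sparse polynomials and toric varieties}
\label{Sec:Background}

Throughout, $A=\{a_1,\dots,a_m\}\subseteq\ZZ^n$ is nonempty, $\hat a_i\coloneqq(1,a_i)\in\ZZ^{1+n}$, and
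\[
p\coloneqq t^{a_1}+\dots+t^{a_m}.
\]
A \emph{form} is a homogeneous polynomial $G\in\RR[y_1,\dots,y_m]$. If $G$ has degree $d$, then
\[
G_A\coloneqq G(t^{a_1},\dots,t^{a_m})
\]
is supported in $d\cdot A$, and we call $G$ a \emph{lift} of $G_A$. Every real Laurent polynomial supported in $d\cdot A$ has a lift of degree $d$ with the same nonzero coefficients: write each exponent as $b=a_{i_1}+\dots+a_{i_d}$ and replace $t^b$ by $y_{i_1}\cdots y_{i_d}$.

The \emph{affine toric variety} $Y_{\hat A}\subseteq\CC^m$ is the Zariski closure of the set of points $(ut^{a_1},\dots,ut^{a_m})$ with $(u,t)\in(\CC^*)^{1+n}$. A polynomial vanishes on this set exactly when the real and imaginary parts $G$ of all its homogeneous components satisfy $G_A=0$. So, for $\eta\in\RR^m$,
\begin{equation}
\label{Eq:Variety}
\eta\in Y_{\hat A}\quad\Longleftrightarrow\quad G(\eta)=0\ \text{ for every form $G$ with } G_A=0.
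\end{equation}
In particular, two lifts of a Laurent polynomial that have the same degree agree on $Y_{\hat A}$. The cone $Y_{\hat A}\cap\RR^m_{\geq0}$ has the compact base
\[
K\coloneqq\{\,\eta\in Y_{\hat A}\cap\RR^m_{\geq0}\mid \eta_1+\dots+\eta_m=1\,\}.
\]
From now on we fix $k\in\NN$, a real Laurent polynomial $f$ supported in $k\cdot A$, and a lift $F$ of $f$ of degree $k$.

\begin{definition}[{\cite[Definition 2.5]{BSTW}}]
\label{Def:Strict}
The polynomial $f$ is \emph{strictly $A$-copositive} if $F$ is positive at every nonzero point of $Y_{\hat A}\cap\RR^m_{\geq0}$. By homogeneity, this means that $F>0$ on $K$.
\end{definition}

\begin{example}
\label{Ex:Running}
Take $A=\{0,1,2\}$, $k=1$ and $f=1-t+t^2$, so that $F=y_1-y_2+y_3$. Pólya's theorem does not apply to $F$, since $F(0,1,0)=-1$. On $K$, however, we have $y_1y_3=y_2^2$. Hence $y_1+y_3\geq2y_2$, that is, $y_2\leq\frac13$. Therefore $F=1-2y_2\geq\frac13$ on $K$, with equality only at $(\frac13,\frac13,\frac13)$, and $f$ is strictly $A$-copositive.
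\end{example}

\section{Pólya's theorem via ratios of coefficients}
\label{Sec:Proof}

In this section, we compare the coefficients of $p^{N-k}f$ with those of $p^N$. We first record the recurrence satisfied by their ratios, then identify the smallest limit of these ratios as a value of $F$ on $K$, and finally deduce the theorem.

\subsection{Pascal's recurrence}

A \emph{position of level $N$} is a pair $x=(N,b)$ with $N\in\NN$ and $b\in N\cdot A$, or equivalently with $[t^b]p^N>0$. For a form $G$ of degree $d\leq N$, put
\[
L_x(G)\coloneqq\frac{[t^b]\,(p^{N-d}\,G_A)}{[t^b]\,p^N}.
\]
This is linear in $G$, and $L_x(1)=1$. If $G$ is a monomial, then $G_A$ is one of the summands in the expansion of $p^d$, so $0\leq L_x(G)\leq1$. For every form $G$ of degree $d<N$ we have
\begin{align}
L_x(G)&=L_x(y_1G)+\dots+L_x(y_mG),\label{Eq:Sum}\\
L_x(y_iG)&=L_x(y_i)\,L_{x-\hat a_i}(G).\label{Eq:Product}
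\end{align}
Indeed, \eqref{Eq:Sum} comes from expanding one factor $p$, and \eqref{Eq:Product} reads
\[
\frac{[t^{b-a_i}]\,(p^{N-1-d}G_A)}{[t^b]\,p^N}
=\frac{[t^{b-a_i}]\,p^{N-1}}{[t^b]\,p^N}\cdot\frac{[t^{b-a_i}]\,(p^{N-1-d}G_A)}{[t^{b-a_i}]\,p^{N-1}}.
\]
Note that $x-\hat a_i=(N-1,b-a_i)$ is a position exactly when $L_x(y_i)>0$. If it is not a position, we set $L_{x-\hat a_i}\coloneqq0$. Then \eqref{Eq:Product} still holds, because $p^{N-1-d}G_A$ is supported in $(N-1)\cdot A$.

\subsection{The smallest limit point}

For $N\geq k$, consider the smallest ratio of level $N$,
\[
\mu_N\coloneqq\min_{b\in N\cdot A}L_{(N,b)}(F)=\min_{b\in N\cdot A}\frac{[t^b]\,(p^{N-k}f)}{[t^b]\,p^N}.
\]

\begin{proposition}
\label{Prop:Limit}
There is a point $\eta\in K$ with $\liminf_{N\to\infty}\mu_N=F(\eta)$.
\end{proposition}

\begin{proof}
For positions $x$ of level greater than $k$, the vectors
\[
z(x)\coloneqq\big(L_x(F),L_x(y_1),\dots,L_x(y_m)\big)\in\RR^{1+m}
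\]
form a bounded family. If the level is greater than $k+1$, then \eqref{Eq:Sum} and \eqref{Eq:Product} give
\begin{equation}
\label{Eq:Average}
z(x)=\sum_{i=1}^m L_x(y_i)\,z(x-\hat a_i),\qquad\qquad \sum_{i=1}^mL_x(y_i)=1,
\end{equation}
where terms with $L_x(y_i)=0$ are zero.

Let $Z$ be the set of limits of convergent sequences $z(x_j)$ in which the level of $x_j$ tends to infinity. It is nonempty and compact. Minimizing one coordinate after the other, we find a lexicographically smallest element $\zeta=(\rho,\eta_1,\dots,\eta_m)$ of $Z$. Then $\rho=\liminf_N\mu_N$, and the $\eta_i$ are nonnegative with sum $1$. Call a sequence of positions $(x_j)$ \emph{minimal} if its levels tend to infinity and $z(x_j)\to\zeta$. Finitely many initial terms of a sequence will always be ignored.

\smallskip
\emph{Step 1. If $(x_j)$ is minimal and $\eta_i>0$, then $(x_j-\hat a_i)$ is minimal.}

Let $I=\{\,i\mid\eta_i>0\,\}$. For $i\in I$ and large $j$ we have $L_{x_j}(y_i)>0$, so $x_j-\hat a_i$ is a position. Take any subsequence along which $z(x_j-\hat a_i)$ converges for all $i\in I$, say to $\zeta^{(i)}\in Z$. In \eqref{Eq:Average} the terms with $i\notin I$ tend to zero, and we obtain
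\[
\sum_{i\in I}\eta_i\,\big(\zeta^{(i)}-\zeta\big)=0.
\]
By the choice of $\zeta$, each summand is either zero or has a positive first nonzero coordinate. Hence all summands are zero. So the bounded sequence of tuples $(z(x_j-\hat a_i))_{i\in I}$ has $(\zeta,\dots,\zeta)$ as its only limit point, and therefore converges to it.

\smallskip
\emph{Step 2. If $(x_j)$ is minimal, then $L_{x_j}(G)\to G(\eta)$ for every form $G$.}

By linearity it suffices to treat monomials. We use induction on the degree, for all minimal sequences at once. The case $G=1$ is clear. If the claim holds for a monomial $G$, then
\[
L_{x_j}(y_iG)=L_{x_j}(y_i)\,L_{x_j-\hat a_i}(G)\longrightarrow\eta_i\,G(\eta).
\]
For $\eta_i>0$ this follows from Step 1 and the induction hypothesis. For $\eta_i=0$ it holds because the second factor lies in $[0,1]$.

\smallskip
Now fix one minimal sequence. If $G_A=0$, then $L_{x_j}(G)=0$, and Step 2 gives $G(\eta)=0$. Thus $\eta\in K$ by \eqref{Eq:Variety}. For $G=F$, Step 2 gives $\rho=F(\eta)$.
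\end{proof}

\subsection{The certificate and its converse}

We can now prove Theorem~\ref{Thm:Intro} in the stronger form in which it appears in \cite[Theorem 3.6]{BSTW}.

\begin{theorem}
\label{Thm:Full}
For a real Laurent polynomial $f$ supported in $k\cdot A$, these three conditions are equivalent.
\begin{enumerate}
\item[(i)] $f$ is strictly $A$-copositive.
\item[(ii)] $\Newt(f)=\conv(k\cdot A)$, and for some $M\in\NN$ we have $[t^b](p^Mf)>0$ for all $b\in(k+M)\cdot A$.
\item[(iii)] $\Newt(f)=\conv(k\cdot A)$, and for some $N\in\NN$ no coefficient of $p^Nf$ is negative.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a$ is a vertex of $\conv(A)$, then $a+\dots+a$ is the only way to write $da$ as a sum of $d$ elements of $A$. Consequently,
\begin{equation}
\label{Eq:Vertex}
[t^{(k+N)a}]\,(p^Nf)=[t^{ka}]\,f\qquad\text{for all }N\in\NN.
\end{equation}
The points $ka$ are the vertices of $\conv(k\cdot A)$. So $\Newt(f)=\conv(k\cdot A)$ holds exactly when the number \eqref{Eq:Vertex} is nonzero for every vertex $a$.

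(i) $\Rightarrow$ (ii). By Proposition~\ref{Prop:Limit}, we have $\mu_{k+M}>0$ for all large $M$. This is the assertion about the coefficients, and the assertion about $\Newt(f)$ follows from \eqref{Eq:Vertex}.

(ii) $\Rightarrow$ (iii). Take $N=M$, and note that $p^Mf$ is supported in $(k+M)\cdot A$.

(iii) $\Rightarrow$ (i). Let $G$ be a lift of $p^Nf$ of degree $k+N$ with nonnegative coefficients. By \eqref{Eq:Vertex}, the coefficient of $y_i^{k+N}$ in $G$ is positive whenever $a_i$ is a vertex. Since $(y_1+\dots+y_m)^NF$ is another lift of the same degree, $F=G$ on $K$. It remains to show that every $\eta\in K$ has $\eta_i>0$ for some vertex $a_i$.

Choose $h$ with $\eta_h>0$. The lattice point $a_h$ lies in a simplex spanned by vertices of $\conv(A)$, and its barycentric coordinates are rational. Hence $\ell a_h=a_{i_1}+\dots+a_{i_\ell}$ for some $\ell\geq1$ and some vertices $a_{i_1},\dots,a_{i_\ell}$, not necessarily distinct. By \eqref{Eq:Variety}, we get $\eta_{i_1}\cdots\eta_{i_\ell}=\eta_h^\ell>0$, so $\eta_{i_1}>0$.
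\end{proof}

\section{Examples and complements}
\label{Sec:Complements}

We first note that the point $\eta$ of Proposition~\ref{Prop:Limit} minimizes $F$ on $K$, and illustrate this on the running example.

\begin{remark}
\label{Rem:Limit}
The polynomial $p^{N-k}f-\mu_Np^N$ has nonnegative coefficients. Lifting it to a form of degree $N$ shows that $F\geq\mu_N$ on $K$, and multiplying it by $p$ shows that $\mu_{N+1}\geq\mu_N$. Together with Proposition~\ref{Prop:Limit}, this proves that $\mu_N$ converges monotonically to $F(\eta)=\min_KF$.
\end{remark}

\begin{example}
For $f=1-t+t^2$ and $p=1+t+t^2$ as in Example~\ref{Ex:Running}, the first lists of coefficients are
\[
\begin{array}{c|c|c|c}
N & p^{N-1}f & p^N & \mu_N\\ \hline
1 & 1,-1,1 & 1,1,1 & -1\\
2 & 1,0,1,0,1 & 1,2,3,2,1 & 0\\
3 & 1,1,2,1,2,1,1 & 1,3,6,7,6,3,1 & 1/7\\
4 & 1,2,4,4,5,4,4,2,1 & 1,4,10,16,19,16,10,4,1 & 1/4
\end{array}
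\]
Thus $pf$ is a certificate as in Theorem~\ref{Thm:Full}(iii), and $p^2f$ is one as in (ii). By Remark~\ref{Rem:Limit}, the numbers $\mu_N$ tend to $\frac13$, and $\eta=(\frac13,\frac13,\frac13)$.
\end{example}

The \emph{sparse copositive cone} $\mathcal C_{k\cdot A}$ consists of the real Laurent polynomials supported in $k\cdot A$ that are nonnegative on $\RR^n_{>0}$. Its interior offers a second way to state condition (i). We include a direct proof of this known fact, so that this version of the theorem is also independent of toric geometry.

\begin{proposition}[{\cite[Proposition 2.6]{BSTW}}]
The interior points of $\mathcal C_{k\cdot A}$ are exactly the strictly $A$-copositive polynomials supported in $k\cdot A$.
\end{proposition}

\begin{proof}
For $t\in\RR^n_{>0}$, let $\gamma(t)\coloneqq(t^{a_1},\dots,t^{a_m})/p(t)\in K$, so that $f(t)=p(t)^kF(\gamma(t))$. The lift $F$ can be chosen linearly in $f$, and $K$ is compact. So the strictly $A$-copositive polynomials form an open set contained in $\mathcal C_{k\cdot A}$. Conversely, if $f$ is an interior point, then $f-\varepsilon p^k\in\mathcal C_{k\cdot A}$ for some $\varepsilon>0$, and $F\geq\varepsilon$ on the image of $\gamma$. It therefore suffices to show that this image is dense in $K$.

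Let $\eta\in K$, $I=\{\,i\mid\eta_i>0\,\}$ and $T>0$. We claim that some $w=(w_0,\dots,w_n)\in\RR^{1+n}$ satisfies
\[
w\cdot\hat a_i=\log\eta_i\quad(i\in I),\qquad\qquad w\cdot\hat a_i\leq-T\quad(i\notin I).
\]
By Farkas' lemma, such a $w$ exists provided that
\begin{equation}
\label{Eq:Farkas}
\sum_{i\in I}\nu_i\log\eta_i-T\sum_{i\notin I}\nu_i\geq0
\end{equation}
for all $\nu\in\RR^m$ with $\sum_i\nu_i\hat a_i=0$ and $\nu_i\geq0$ for $i\notin I$. These $\nu$ form a rational polyhedral cone, so we may assume $\nu\in\ZZ^m$. Split $\nu=\nu^+-\nu^-$ into its positive and negative parts. Then $\eta^{\nu^+}=\eta^{\nu^-}$ by \eqref{Eq:Variety}, and this number is positive because $\nu^-$ is supported in $I$. Hence $\nu^+$ is supported in $I$ as well, and both sums in \eqref{Eq:Farkas} vanish. This proves the claim.

As $T\to\infty$, the vectors $(e^{w\cdot\hat a_1},\dots,e^{w\cdot\hat a_m})$ tend to $\eta$. Dividing them by their coordinate sums, which tend to $1$, gives $\gamma(e^{w_1},\dots,e^{w_n})\to\eta$.
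\end{proof}

\end{document}
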